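\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\w}{\omega}
\newcommand{\IN}{\mathbb N}
\newcommand{\bU}{\mathbf U}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\rs}{{\restriction}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainth}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title[Closed images of $c$-complete semilattices]{Closed images of $c$-complete\\ topological semilattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend a theorem of Banakh and Bardyla on the closedness of the image of a continuous homomorphism $h:X\to Y$ defined on a topological semilattice. The image is closed if $X$ is $c$-complete and $Y$ is \v Cech-complete, if $X$ is $s$-complete and $Y$ is metrizable, or if the maximal chains of $X$ are $H$-closed and $Y$ is first-countable and Hausdorff. Examples show that these three ranges cannot be enlarged to metrizable, first-countable Hausdorff and Hausdorff semigroups $Y$, respectively. In particular, $s$-completeness does not imply $H$-closedness.
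\end{abstract}
\maketitle

\section{Introduction}

By a classical result of Lawson \cite{Lawson}, a subsemilattice of a compact Hausdorff topological semilattice is closed once it contains the infima and suprema of its chains. This paper studies how much of this phenomenon survives without compactness.

A {\em topological semilattice} is a non-empty commutative topological semigroup of idempotents, ordered by $x\le y$ iff $xy=x$. For a subset $A$ we put $\up A=\{x:\exists a\in A\ (a\le x)\}$ and $\dn A=\{x:\exists a\in A\ (x\le a)\}$, and call $A$ {\em upper} if $A=\up A$ and {\em lower} if $A=\dn A$. Chains and directed sets are non-empty. A Hausdorff topological semilattice is {\em $H$-closed} if it is closed in every Hausdorff topological semigroup containing it. It is {\em absolutely $H$-closed} if all its continuous homomorphic images in Hausdorff topological semigroups are closed.

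Stepp \cite{Stepp} proved that a discrete semilattice is absolutely $H$-closed iff its chains are finite. Gutik and Repov\v s \cite{GR} proved that a linearly ordered Hausdorff topological semilattice is $H$-closed iff it is absolutely $H$-closed iff every chain $C$ in it has $\inf C\in\overline{\up C}$ and $\sup C\in\overline{\dn C}$. For non-linear semilattices the last condition has several analogues.

\begin{definition}
A topological semilattice $X$ whose chains have infima and suprema is called
\begin{itemize}
\item {\em $k$-complete} if $\inf C,\sup C\in\overline C$ for all chains $C$;
\item {\em $m$-complete} if $\inf C\in\overline{M\cap\up C}$ and $\sup C\in\overline{M\cap\dn C}$ for all chains $C$ and all maximal chains $M\supset C$;
\item {\em $s$-complete} if every subsemilattice $S$ has $\inf S\in\overline{\up S}$, and $\sup C\in\overline{\dn C}$ for all chains $C$;
\item {\em $c$-complete} if closed upper sets contain the infima of their chains, and $\sup C\in\overline{\dn C}$ for all chains $C$.
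\end{itemize}
\end{definition}

These properties come from \cite{BB}, where the second one has no name. By the Gutik--Repov\v s theorem, a Hausdorff topological semilattice is $m$-complete iff its maximal chains are $H$-closed (equivalently, $c$-complete or $s$-complete). The first property is the strongest and the last is the weakest.

A topological semilattice is {\em down-open} if $\dn U$ is open for all open sets $U$. It is {\em well-separated} if, whenever $x<y$, some neighborhood $V$ of $y$ satisfies $x\notin\up\overline{\up\overline{\up V}}$. The main result of \cite{BB} is the following.

\begin{theorem}[Banakh, Bardyla]\label{t:BB}
A continuous homomorphism from a topological semilattice $X$ to a Hausdorff topological semigroup $Y$ has closed image in each of the following cases:
\begin{itemize}
\item[(a)] $X$ is $k$-complete;
\item[(b)] $X$ is $s$-complete and $Y$ is a well-separated semilattice;
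\item[(c)] $X$ is $c$-complete and $X$ or $Y$ is a down-open semilattice.
\end{itemize}
\end{theorem}

Later work concentrated on case (a). It was extended to various semitopological semilattices $Y$ in \cite{BBs,BBG,BBR}, and recently to all Hausdorff ones by Osipov and Kazachenko \cite{OK}. Those results need $k$-completeness. We keep the operation jointly continuous and treat the three weaker properties, for which we know of no progress since \cite{BB}.

A space is {\em Urysohn} if distinct points have disjoint closed neighborhoods. It is {\em of pointwise countable type} if each point lies in a compact set with a countable base of neighborhoods. It is {\em \v Cech-complete} if it is Tychonoff and is a $G_\delta$-set in its \v Cech--Stone compactification. Locally compact Hausdorff spaces and completely metrizable spaces are \v Cech-complete. \v Cech-complete spaces and first-countable spaces are of pointwise countable type, see \cite{Eng}.

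Our main result is proved in Section~\ref{s:proof}, using the lemmas of Sections~\ref{s:inf}--\ref{s:tight}.

\begin{mainth}\label{main}
Let $h:X\to Y$ be a continuous homomorphism from a $c$-complete topological semilattice to a Hausdorff topological semigroup. Each of the following conditions implies that $h(X)$ is closed in $Y$:
\begin{enumerate}
\item $Y$ is \v Cech-complete;
\item $X$ is $s$-complete and $Y$ is a Urysohn space of pointwise countable type;
\item $X$ is $m$-complete and $Y$ is of pointwise countable type;
\item $X$ contains no infinite free subsemilattice.
\end{enumerate}
Moreover, $h(X)$ is closed whenever the points of $Y$ are separated by continuous homomorphisms $Y\to Z$ to Hausdorff topological semigroups $Z$ such that each pair $(X,Z)$ satisfies one of the conditions {\rm(1)--(3)} or {\rm(a)--(c)}.
\end{mainth}

The last assertion contains Theorem~\ref{t:BB}. It also shows, for instance, that $s$-complete semilattices have closed images in all products of metrizable topological semigroups. Case (4) covers the sufficiency parts of the theorems of Stepp and of Gutik and Repov\v s, and all $c$-complete semilattices of finite breadth.

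One would like to delete the conditions on $Y$ altogether, and Problems 10.2 and 10.3 of \cite{BB} ask whether this can be done for $s$-complete or $m$-complete $X$. It cannot, as we prove in Sections~\ref{s:tree} and \ref{s:metr}.

\begin{theorem}\label{t:sharp}
For each of the following conditions, some Hausdorff topological semilattice $Y$ and some non-closed subsemilattice $X\subset Y$ satisfy it:
\begin{enumerate}
\item $X$ is $c$-complete and $Y$ is separable and metrizable;
\item $X$ is $s$-complete and $Y$ is second-countable;
\item $X$ is $s$-complete and $Y$ is zero-dimensional;
\item $X$ is both $s$-complete and $m$-complete.
\end{enumerate}
\end{theorem}

So no assumption on $Y$ in Theorem~\ref{main}(1)--(3) can be omitted. The table below shows whether $h(X)$ must be closed in a Hausdorff topological semigroup $Y$ of a given class. Its first row is Theorem~\ref{t:BB}(a).
\begin{center}
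\smallskip
\begin{tabular}{l|cccc}
$X\;\backslash\;Y$&arbitrary&first-countable&metrizable&\v Cech-complete\\
\hline
$k$-complete&yes&yes&yes&yes\\
$m$-complete&no&yes&yes&yes\\
$s$-complete&no&no&yes&yes\\
$c$-complete&no&no&no&yes
\end{tabular}
\smallskip
\end{center}
In Section~\ref{s:last} we show that, conversely, absolute $H$-closedness implies none of the four completeness properties, and we answer the remaining problems of \cite{BB}.

\section{Infima and suprema}\label{s:inf}

In Sections~\ref{s:inf}--\ref{s:tight}, $h:X\to Y$ is a continuous homomorphism from a $c$-complete topological semilattice to a Hausdorff topological semilattice.

The order of $Y$ is closed in $Y\times Y$. So any points $x\not\le y$ have open neighborhoods with $\up V_x\cap\dn V_y=\emptyset$. The set $\up V$ is open for every open $V$, being the union of the open sets $\{z:zv\in V\}$, $v\in V$. As the sets $\up z$ and $\dn z$ are closed, a cluster point of a decreasing net in $Y$ is its infimum. In particular, a down-directed subset of a compact set $K\subset Y$ has an infimum, which belongs to $K$.

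We use a standard consequence of Iwamura's lemma (see \cite{Mark} and \cite[\S2]{BBc}), together with its dual. If all chains in a subset $F$ of a poset have suprema that belong to $F$, then so do all up-directed subsets of $F$.

\begin{lemma}\label{l:pres}
Every non-empty set $A\subset X$ has an infimum and every up-directed set $D\subset X$ has a supremum. Moreover, $h(\inf A)=\inf h(A)$ and $h(\sup D)=\sup h(D)$.
\end{lemma}

\begin{proof}
By the fact just quoted, closed upper subsets of $X$ contain the infima of their down-directed subsets, and closed lower sets contain the suprema of their up-directed subsets. We may replace $A$ by the subsemilattice it generates. So $\inf A$ and $\sup D$ exist. If $b$ is a lower bound of $h(A)$, then $\inf A\in h^{-1}(\up b)$. If $b$ is an upper bound of $h(D)$, then $\sup D\in h^{-1}(\dn b)$.
\end{proof}

\section{The Key Lemma}\label{s:key}

Fix $y\in\overline{h(X)}$. A {\em string at $y$} is a sequence $\bU=(U_n)_{n\in\w}$ of open neighborhoods of $y$ with $U_{n+1}U_{n+1}\subset U_n$ for all $n$. Strings are decreasing, and $U_0$ can be prescribed. A {\em $\bU$-sequence} is a sequence $(x_n)_{n\in\w}$ in $X$ with $h(x_n)\in U_{n+1}$ for all $n$. For a non-empty finite $F\subset\w$ put $x_F=\prod_{n\in F}x_n$. Induction on $|F|$ gives $h(x_F)\in U_{\min F}$. Put
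$$a_n=\inf_{m\ge n}x_m,\qquad \liminf x_n=\sup_{n\in\w}a_n.$$
This way of producing limits is taken from \cite[Lemma 4.2]{BB} and goes back to the theory of compact semilattices \cite{Lawson}.

Let $L(\bU)$ be the set of the lower limits of all $\bU$-sequences, and let $\lambda(\bU)=\inf L(\bU)$. The set $L(\bU)$ is down-directed, because $(x_{n+1}x'_{n+1})_{n\in\w}$ is a $\bU$-sequence whenever $(x_n)$ and $(x_n')$ are. The termwise intersection of two strings is a string, and $\lambda(\bU)$ increases as $\bU$ shrinks. Hence the point
$$r_h(y)=\sup\{\lambda(\bU):\bU\mbox{ is a string at }y\}\in X$$
is well-defined. We call $y$ {\em $h$-reachable} if $h(r_h(y))=y$.

\begin{lemma}\label{l:key}
We always have $h(r_h(y))\le y$. Suppose that the points of $Y$ are separated by continuous homomorphisms $\varphi$ to Hausdorff topological semilattices such that $\varphi(y)$ is $\varphi h$-reachable. Then $y$ is $h$-reachable.
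\end{lemma}

\begin{proof}
Assume that $b=h(\lambda(\bU))\not\le y$ for some string $\bU$. Choose open neighborhoods with $\up V_b\cap\dn V_y=\emptyset$, and a $\bU$-sequence $(x_n)$ in $h^{-1}(V_y)$. The closed lower set $h^{-1}(Y\setminus\up V_b)$ contains all $x_n$. So it contains all $a_n$, their supremum, and $\lambda(\bU)$, which is absurd. Now Lemma~\ref{l:pres} gives $h(r_h(y))\le y$.

The preimage under $\varphi$ of a string at $\varphi(y)$ is a string at $y$ with the same set $L$. Hence $r_{\varphi h}(\varphi(y))\le r_h(y)$, and
$$\varphi(y)=\varphi h\big(r_{\varphi h}(\varphi(y))\big)\le\varphi\big(h(r_h(y))\big)\le\varphi(y).$$
As the maps $\varphi$ separate points, $h(r_h(y))=y$.
\end{proof}

The next lemma restates Theorem~\ref{t:BB} in these terms. The separating sets in its proof are those of \cite[\S\S7--8]{BB}.

\begin{lemma}\label{l:old}
Under each of the conditions {\rm(a)--(c)}, the point $y$ is $h$-reachable.
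\end{lemma}

\begin{proof}
Put $r=r_h(y)$ and assume that $x=h(r)<y$.

(a) Choose an open $V\ni y$ with $x\notin\overline V$. The closed set $F=h^{-1}(\overline V)$ contains the infima of its down-directed subsets and the suprema of its up-directed subsets. So if $U_0\subset V$, then $F$ contains, in turn, the points $a_n$, the set $L(\bU)$ and the point $\lambda(\bU)$. Such points $\lambda(\bU)$ are cofinal among all of them, so $r\in F$, a contradiction.

(b) Choose an open $V\ni y$ with $x\notin\up\overline{\up\overline{\up V}}$, and a string with $U_0=V$. For a $\bU$-sequence, $a_0$ is the infimum of the subsemilattice of all $x_F$, so $h(a_0)\in\overline{\up V}$. Thus $h$ maps the subsemilattice $\up L(\bU)$ into $\up\overline{\up V}$. Then $h(\lambda(\bU))\in\overline{\up\overline{\up V}}$, which contradicts $h(\lambda(\bU))\le x$.

(c) Choose open neighborhoods with $\dn V_x\cap\up V_y=\emptyset$. One of the upper sets $X\setminus\dn h^{-1}(V_x)$ and $X\setminus h^{-1}(\dn V_x)$ is closed. It contains $h^{-1}(V_y)$ but not $r$. For a string with $U_0=V_y$ it contains the points $a_0$, hence $L(\bU)$, $\lambda(\bU)$ and $r$, a contradiction.
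\end{proof}

\section{A Main Technical Result}\label{s:tight}

A string $\bU$ is {\em tight} if $K=\bigcap_{n}U_n$ is compact and every neighborhood of $K$ contains some $U_n$. In this case $K=\bigcap_n\overline{U_n}$, since $Y$ is Hausdorff, and every sequence of points $z_n\in U_n$ has a cluster point in $K$.

\begin{lemma}\label{l:tight}
If $Y$ is of pointwise countable type, then for every open $V\ni y$ there is a tight string at $y$ with $U_0\subset V$.
\end{lemma}

\begin{proof}
Let $K_0\ni y$ be a compact set with a decreasing base $(G_n)$ of open neighborhoods. Put $U_0=V\cap G_0$. Separating $y$ from the compact set $K_0\setminus U_n$, choose an open $U_{n+1}\ni y$ such that
$$U_{n+1}\subset G_{n+1},\qquad U_{n+1}U_{n+1}\subset U_n,\qquad K_0\cap\overline{U_{n+1}}\subset U_n.$$
Then $K=\bigcap_nU_n=K_0\cap\bigcap_n\overline{U_n}$ is compact. If $O\supset K$ is open, then $K_0\cap\overline{U_n}\subset O$ for some $n$. Hence $G_m\subset O\cup(Y\setminus\overline{U_n})$ for some $m\ge n$, and $U_m\subset O$.
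\end{proof}

For the rest of this section fix a tight string $\bU$ with intersection $K$, and a $\bU$-sequence $(x_n)$. Write
$$u_n=h(x_n),\quad u_F=h(x_F),\quad u_{n,m}=u_n\cdots u_m,\quad b_n=h(a_n),\quad b=h(\liminf x_n).$$
By Lemma~\ref{l:pres}, $b_n=\inf_{m\ge n}u_{n,m}$ and $b=\sup_nb_n$.

\begin{lemma}\label{l:abs}
Let $W$ be a neighborhood of a point $z\le b$. There are a neighborhood $W'$ of $z$ and $k\in\w$ such that $W'u_F\subset W$ whenever $\min F\ge k$.
\end{lemma}

\begin{proof}
The set $K'=K\cap\up b$ is compact and $zK'\subset\{z\}$. So there are open sets $W'\ni z$ and $O\supset K'$ with $W'O\subset W$. It suffices to show that $u_F\in O$ when $\min F$ is large. Otherwise there are sets $F_i$ with $\min F_i\ge i$ and $u_{F_i}\notin O$. The sequence $(u_{F_i})$ has a cluster point $c\in K\setminus O$. Since $u_{F_i}\ge b_n$ for $i\ge n$, we get $c\ge b$. Thus $c\in K'\subset O$, a contradiction.
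\end{proof}

\begin{lemma}\label{l:conv}
If $X$ is $s$-complete or $m$-complete, or if $Y$ is \v Cech-complete, then $b_n\in\overline{\{u_{n,m}:m\ge n\}}\subset\overline{U_n}$ for every $n$.
\end{lemma}

\begin{proof}
If $X$ is $s$-complete or $m$-complete, then $b_n\in\overline{\up\{u_{n,m}:m\ge n\}}$. Given a neighborhood $W$ of $b_n$, take $W'$ and $k>n$ from Lemma~\ref{l:abs}. As $b_nu_{n,k-1}=b_n$, some neighborhood $W''$ of $b_n$ satisfies $W''u_{n,k-1}\subset W'$. Choose $t\in W''$ and $m\ge k$ with $t\ge u_{n,m}$. Then
$$u_{n,m}=t\,u_{n,m}=(t\,u_{n,k-1})\,u_{k,m}\in W.$$

Now let $Y=\bigcap_jO_j$ for a decreasing sequence of open sets $O_j\subset\beta Y$. We use the device, familiar from Baire category arguments in $2^\w$, of splitting the indices into alternating long intervals. We shall choose numbers $k_0<k_1<\cdots$, starting with $k_0=n$ and $k_1=n+1$. Put $I_j=\w\cap[k_j,k_{j+1})$, and for $j\ge1$ let $p_j=u_{I_{j-1}\cup I_{j-3}\cup\cdots}$.

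Once $k_j$ is chosen, $p_j$ is known. Take an open set $G_j\subset\beta Y$ that contains the compact set $p_jK$ and whose closure in $\beta Y$ lies in $O_j$. By tightness there is $k_{j+1}>k_j$ with $p_jU_{k_{j+1}}\subset G_j$.

For $i\ge1$ we then have $p_{j+2i}\in p_jU_{k_{j+1}}\subset G_j$. Hence all cluster points in $\beta Y$ of the decreasing sequences $(p_{2i})$ and $(p_{2i+1})$ belong to $Y$. A cluster point in $Y$ is the infimum of the sequence and so is unique. Therefore both sequences converge in $Y$. Their product $p_{2i}p_{2i+1}=u_{n,k_{2i+1}-1}$ converges too, and its limit is its infimum $b_n$.
\end{proof}

\begin{theorem}\label{t:tech}
Under each of the conditions {\rm(1)--(3)} of Theorem~\ref{main}, every point $y\in\overline{h(X)}$ is $h$-reachable.
\end{theorem}

\begin{proof}
We first show that $b\in K$ for every tight string $\bU$ at $y$ and every $\bU$-sequence.

In cases (1) and (2) the space $Y$ is Urysohn. If $b\notin K$, then by compactness there are open sets $W\ni b$ and $O\supset K$ with disjoint closures. For large $n$, Lemma~\ref{l:abs} gives $bu_{n,m}\in W$ for all $m\ge n$. So $b_n=bb_n\in\overline W$ by Lemma~\ref{l:conv}. But also $b_n\in\overline{U_n}\subset\overline O$ for large $n$, a contradiction.

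In case (3) it suffices to show that $b$ is a cluster point of $(b_n)$, since then $b\in\bigcap_n\overline{U_n}=K$. We may assume that $b_n<b$ for all $n$. Given a neighborhood $W$ of $b$, take $W'$ and an arbitrarily large $k$ as in Lemma~\ref{l:abs}. Shrink $W'$ so that it misses $\dn b_k$. Extend $C=\{a_n:n\in\w\}$ to a maximal chain $M$. By $m$-completeness, $h(z)\in W'$ for some $z\in M\cap\dn C$. As $z\not\le a_k$, there is $n\ge k$ with $a_n\le z\le a_{n+1}$. Then $a_n\le zx_n\le a_{n+1}x_n=a_n$, and so $b_n=h(z)u_n\in W$.

Now assume that $x=h(r_h(y))\ne y$. Then $x<y$ by Lemma~\ref{l:key}. By Lemma~\ref{l:tight} there is a tight string $\bU$ at $y$ with $U_0\cap\dn x=\emptyset$. We have shown that the down-directed set $h(L(\bU))$ lies in the compact set $K\subset U_0$. Hence its infimum $h(\lambda(\bU))$ lies in $U_0$, which contradicts $h(\lambda(\bU))\le x$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

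The closure of a subsemilattice in a Hausdorff topological semigroup is a semilattice, and the topological properties in (1)--(3) pass to closed subspaces. So we may assume that $Y=\overline{h(X)}$ is a semilattice. In the last assertion of the theorem we likewise replace each $Z$ that is not a semilattice by the closure of the image of $Y$. That assertion now follows from Lemmas~\ref{l:key} and \ref{l:old} and Theorem~\ref{t:tech}. It includes cases (1)--(3).

For case (4), suppose that $y\in Y\setminus h(X)$. Choose an ultrafilter $p$ on $X$ with $h(p)\to y$. The set $D=\{a\in X:\up a\in p\}$ contains $\inf X$. It is up-directed, since it contains $\inf(\up a\cap\up a')$ whenever it contains $a$ and $a'$. As $h(D)\subset\dn y$, the point $x=h(\sup D)$ satisfies $x<y$. So $O=Y\setminus\dn x$ is an open neighborhood of $y$. We claim that
\begin{equation}\label{eq:free}
h^{-1}(\up w)\notin p\quad\mbox{for all }w\in O.
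\end{equation}
Otherwise $a=\inf h^{-1}(\up w)$ would belong to $D$, and Lemma~\ref{l:pres} would give $w\le h(a)\le x$.

We construct points $x_n\in X$ by induction. Write $w_F=y\prod_{j\in F}h(x_j)$ and identify $n$ with $\{0,\dots,n-1\}$. We require that
$$w_n\in O\quad\mbox{and}\quad w_{n\setminus\{i\}}\not\le h(x_i)\ \mbox{ for all }i<n.$$
This holds for $n=0$, as $w_\emptyset=y$. Suppose it holds for $n$. Each of the finitely many conditions
$$w_nh(z)\in O,\qquad w_{n\setminus\{i\}}h(z)\not\le h(x_i)\ \ (i<n),\qquad w_n\not\le h(z)$$
defines a set of points $z$ that belongs to $p$. For the last one this is \eqref{eq:free}, and for the others it follows from $w_Fy=w_F$ and $h(p)\to y$. Let $x_n$ be a point satisfying all of them.

The resulting sequence has $x_F\not\le x_i$ whenever $i\notin F$. Hence the map $F\mapsto x_F$ is injective, and the points $x_n$ generate an infinite free subsemilattice. \qed

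\section{Semilattices of transfinite sequences}\label{s:tree}

In this section we prove Theorem~\ref{t:sharp}(2)--(4). Here and below we make a chain approach its bound only through a selected part of its terms. A simple form of this idea appears in \cite[Example 10.7]{BB}.

Let $\kappa\in\{\w,\w_1\}$. Consider functions $f:\ell(f)\to\{0,1,2\}$ whose domain is an ordinal $\ell(f)\le\kappa+1$, and put $\supp f=\{\beta:f(\beta)\ne0\}$. Let $T_\kappa$ be the set of those $f$ for which $\kappa\notin\supp f$ and $\alpha\cap\supp f$ is finite for all $\alpha<\ell(f)$. Define $fg$ as the pointwise maximum of $f$ and $g$ on their common domain. Then $T_\kappa$ is a semilattice, whose largest element $e$ is the zero function of length $\kappa+1$. We consider the subsemilattice $X_\kappa=T_\kappa\setminus\{e\}$.

Call $f$ {\em critical} if $\supp f$ is infinite. Then $\ell(f)$ is a countable limit ordinal and $\supp f$ is cofinal in it. For $\alpha<\ell(f)$ put
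$$B(f,\alpha)=\{g\in T_\kappa:\ell(g)>\alpha,\ g\rs\alpha=f\rs\alpha\}.$$

\begin{lemma}\label{l:order}
\begin{enumerate}
\item Every chain $C\subset X_\kappa$ has a supremum $f\in X_\kappa$. Either $f\in C$, or $\ell(f)$ is a limit ordinal and each $B(f,\alpha)$ contains all sufficiently large elements of $C$.
\item Every subsemilattice $S\subset X_\kappa$ has an infimum $f\in X_\kappa$. Either $f\in S$, or $f$ is critical and each $B(f,\alpha)$ contains all sufficiently small elements of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $t=\sup_{c\in C}\ell(c)$, and for $\beta<t$ let $f(\beta)$ be the least of the values $c(\beta)$. For $\alpha<t$ the restrictions $c\rs(\alpha+1)$ have finite supports, so they stabilize at $f\rs(\alpha+1)$ as $c$ increases. Hence $f\in T_\kappa$ and $f=\sup C$. If $t$ is zero or a successor, then $f\in C$. In particular $f\ne e$.

2. Let $s=\min_{c\in S}\ell(c)$ and $g(\beta)=\max_{c\in S}c(\beta)$ for $\beta<s$. Let $t\le s$ be the least ordinal such that $t\cap\supp g$ is infinite, and let $t=s$ if there is none. Then $f=g\rs t$ is the infimum of $S$. If $f$ is not critical, it is a product of finitely many elements of $S$. In any case each $B(f,\alpha)$ contains such a product, and hence all smaller elements of $S$.
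\end{proof}

We define a topology $\tau$ on $T_\kappa$ and a topology $\sigma$ on $T_{\w_1}$. In both, $f$ is isolated if $\ell(f)<\kappa$ is zero or a successor, and we say that such $f$ is of type 0. The other points are of four types:
\begin{itemize}
\item[I:] $f$ is not critical and $\ell(f)<\kappa$ is a limit ordinal;
\item[II:] $f$ is critical;
\item[III:] $f$ is not critical and $\ell(f)=\kappa$;
\item[IV:] $\ell(f)=\kappa+1$.
\end{itemize}
The basic neighborhoods $N(f,\alpha)$ of these points are indexed by ordinals $\alpha<\min\{\ell(f),\kappa\}$, where we require $\supp f\subset\alpha$ unless $f$ is critical. For $\tau$, the set $N(f,\alpha)$ consists of those $g\in B(f,\alpha)$ that satisfy the following condition, according to the type of $f$:
\begin{itemize}
\item[I:] $g$ is not a proper extension of $f$;
\item[II:] no condition;
\item[III:] $g$ is of type 0 or III;
\item[IV:] $g$ is of type IV.
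\end{itemize}
For $\sigma$, let $P$ be the set of successors of infinite countable limit ordinals, and use the stronger conditions:
\begin{itemize}
\item[I:] $g$ is a restriction of $f$ and $\ell(g)\notin P$;
\item[II:] $g(\beta)\le f(\beta)$ on the common domain; if $\ell(g)\le\ell(f)$, then $\ell(g)\notin P$; if $\ell(g)>\ell(f)$, then $g\rs\ell(f)$ has a last non-zero value, and this value is $1$;
\item[III:] $\ell(g)\in P\cup\{\w_1\}$, and $g$ does not take the value $1$ at any $\beta\ge\alpha$;
\item[IV:] $\ell(g)=\w_1+1$, and $g$ does not take the value $1$ at any $\beta\ge\alpha$.
\end{itemize}
The sets $N(f,\alpha)$ decrease as $\alpha$ increases. A set is open if it contains a basic neighborhood of each of its points.

\begin{lemma}\label{l:top}
In both topologies the basic neighborhoods are open and $T_\kappa$ is a Hausdorff topological semilattice. In $\sigma$ the basic neighborhoods are also closed.
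\end{lemma}

\begin{proof}
The sets $\{g:\ell(g)>\beta,\ g(\beta)=i\}$ with $\beta<\kappa$ are clearly open, and so are the sets $B(f,\alpha)$ with $\alpha<\kappa$. The latter are also closed. Indeed, let $g\notin B(f,\alpha)$ be non-isolated. Either $g$ differs from $f$ at a point of $\alpha$, which is an open condition, or $g$ is a restriction of $f\rs\alpha$. In the second case $g$ is of type I, and its basic neighborhoods contain no proper extension of $g$.

\smallskip
{\em Openness.} For $\tau$ and type I, $N(f,\alpha)=B(f,\alpha)\setminus B(f',\ell(f))$, where $f'$ is any proper extension of $f$. For $\sigma$ and type II, take a non-isolated $g\in N(f,\alpha)$. If $\ell(g)>\ell(f)$, then $B(g,\ell(f))\subset N(f,\alpha)$. Otherwise $g$ is of type I, or is critical of length $\ell(f)$, and $N(g,\beta)\subset N(f,\alpha)$ for $\beta\ge\alpha$. For $\tau$ and type II there is nothing to prove. In the remaining cases every non-isolated $g\in N(f,\alpha)$ has the type of $f$, and again $N(g,\beta)\subset N(f,\alpha)$ for $\beta\ge\alpha$.

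\smallskip
{\em Separation.} Two functions that differ on their common domain are separated by a value. Let $g$ properly extend $f$. If $\ell(f)<\kappa$, the clopen set $B(g,\ell(f))$ separates them. Otherwise they are of types IV and III, and their basic neighborhoods are disjoint.

\smallskip
{\em Continuity.} Let $t=\ell(f)\le\ell(f')$. First assume that $t<\ell(f')$ and $t<\kappa$. If $f$ is of type 0, then $fB(f',t)=\{ff'\}$. Otherwise $ff'$ has the type of $f$, which is I or II. Choose $\gamma<t$ such that $f'$ vanishes on $[\gamma,t)$. Let $\beta>\gamma$ be large; in type II we require that $f$ does not vanish on $[\gamma,\beta)$. Take $g\in N(f,\beta)$ and $g'\in B(f',t)$. Then $gg'$ agrees with $g$ on $[\gamma,t)$ as far as $g$ is defined. Also $\ell(gg')=\ell(g)$ if $\ell(g)\le t$, and $\ell(gg')>t$ otherwise. Hence $gg'\in N(ff',\beta)$.

In the other cases, either both points are of type 0, or
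$$N(f,\beta)N(f',\beta)\subset N(ff',\beta)\quad\mbox{for all large }\beta.$$
To see this, note that $B(f,\beta)B(f',\beta)\subset B(ff',\beta)$ and $\ell(gg')\in\{\ell(g),\ell(g')\}$. The additional conditions are then immediate, except in two cases. For $\tau$ and two points of type I, if $gg'$ properly extends $ff'$, then $g$ vanishes on $[\beta,t)$ and so properly extends $f$. For $\sigma$ and two points of type II, if the last non-zero values of two finitely supported functions equal $1$, then the same holds for their maximum.

\smallskip
{\em Closedness in $\sigma$.} Let $g\in B(f,\alpha)\setminus N(f,\alpha)$ be non-isolated, so that $\ell(g)\notin P$. If a single value of $g$ violates the definition of $N(f,\alpha)$, then so does that value on a neighborhood of $g$. Assume this is not the case.

If $f$ is of type I or II, then $\ell(g)>\ell(f)$, and $B(g,\ell(f))$ misses $N(f,\alpha)$. If $f$ is of type III or IV, then $g$ has a length that is forbidden in $N(f,\alpha)$. For $g$ of type I, III or IV, all points in its basic neighborhoods have forbidden lengths. For critical $g$, choose $\beta$ such that $g$ does not vanish on $[\alpha,\beta)$. Each point of $N(g,\beta)$ either has countable length outside $P$, or takes the value $1$ at an ordinal $\ge\alpha$. So $N(g,\beta)$ misses $N(f,\alpha)$.
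\end{proof}

\begin{lemma}\label{l:scomp}
In both topologies, $X_\kappa$ is $s$-complete and not closed in $T_\kappa$. The semilattice $(X_{\w_1},\tau)$ is $m$-complete.
\end{lemma}

\begin{proof}
The set $N(e,\alpha)$ contains the function of length $\kappa+1$ whose only non-zero value is $2$, taken at $\alpha$. So $e\in\overline{X_\kappa}$.

Let $C$ be a chain with $f=\sup C\notin C$. By Lemma~\ref{l:order}, $f$ is of type I, II or III, and all proper restrictions of $f$ lie in $\dn C$. Every neighborhood of $f$ contains such a restriction, so $f\in\overline{\dn C}$.

Let $S$ be a subsemilattice with $f=\inf S\notin S$. Then $f$ is critical. Given $\alpha<\ell(f)$, choose $\beta\in\supp f$ with $\beta\ge\alpha$, and $c\in S\cap B(f,\beta+1)$. Let $g$ be the function of length $\kappa+1$ that agrees with $f$ below $\beta$, equals $1$ at $\beta$, and vanishes above $\beta$. Then $g\ge c$ and $g\in X_\kappa\cap N(f,\alpha)$. So $f\in\overline{\up S}$.

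Now consider a chain $C$ in $(X_{\w_1},\tau)$ and a maximal chain $M\supset C$. By Lemma~\ref{l:order}, $\inf C\in\overline C$. Also $f=\sup C\in\overline C$, unless $f\notin C$ and $f$ is of type III. In that case all elements of $C$ have countable length, because an element of length $\w_1$ has only finitely many elements above it.

Given $\alpha$, choose $c_n\in C$ with $c_0\in B(f,\alpha)$ and $c_{n+1}\in B(f,\ell(c_n))$. Put $t=\sup_n\ell(c_n)<\w_1$. Then $\sup_nc_n=f\rs t$. Every element of the non-empty set $M'=\{m\in M\cap\dn C:\ell(m)>t\}$ lies between $f\rs t$ and $f$, so it extends $f\rs t$. Extend $f\rs t$ to a function $g$ of length $t+1$ by putting $g(t)=\max_{m\in M'}m(t)$.

The point $g$ is below all elements of $M'$, and hence below all elements of $M$ of length $>t$. The other elements of $M$ are below those of $M'$, and hence below $f\rs t\le g$. By maximality $g\in M$. Thus $g\in M\cap\dn C\cap N(f,\alpha)$.
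\end{proof}

The space $(T_\w,\tau)$ has only countably many basic neighborhoods. So $(T_\w,\tau)$, $(T_{\w_1},\sigma)$ and $(T_{\w_1},\tau)$ prove parts (2), (3) and (4) of Theorem~\ref{t:sharp}, respectively.

\section{A metrizable example}\label{s:metr}

In this section we prove Theorem~\ref{t:sharp}(1). Let $\IN=\{1,2,\dots\}$, and consider the compact spaces
$$Q=\prod_{n\in\w}\{0,\dots,n\},\qquad \Lambda=\{0,\infty\}\cup\IN\cup\{j+\tfrac1i:i,j\in\IN,\ i\ge2\}\subset[0,\infty].$$
Endow
$$Y=\{(f,t)\in Q\times\Lambda:\limsup f\le t\}$$
with the operation of coordinatewise maximum, so that larger coordinates give smaller elements. We call $t$ the {\em level} of $(f,t)$. The largest element of $Y$ is $e=(0,0)$, and we put $X=Y\setminus\{e\}$.

The basic neighborhoods $N_k(f,t)$ are indexed by integers $k\ge3$. If $t<\infty$, we also require that $k>t+1$ and that $f(n)\le\limsup f$ for all $n\ge k$. The set $N_k(f,t)$ consists of the points $(g,s)\in Y$ such that $g\rs k=f\rs k$ and the following conditions hold. If $t<\infty$, then for each $n\ge k$ either $g(n)\le t$ or $g(n)=n$. Furthermore:
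\begin{itemize}
\item[(A)] if $t\notin\IN\cup\{\infty\}$, then $s=t$;
\item[(B)] if $t=\limsup f\in\IN$, then $s\le t+\frac1k$;
\item[(C)] if $t\in\IN$ and $t>\limsup f$, then $t\le s\le t+\frac1k$, and $s\ge t+\frac1n$ for every $n\ge k$ with $g(n)=t$;
\item[(D)] if $t=\infty$, then $s\ge k$, $s\in(\IN+\frac12)\cup\{\infty\}$, and for each $n\ge k$ either $g(n)\le s$ or $g(n)=n$.
\end{itemize}
Accordingly we speak of points of types A--D. The sets $N_k(f,t)$ contain $(f,t)$ and decrease as $k$ increases.

\begin{lemma}
These sets are clopen, and they turn $Y$ into a separable metrizable topological semilattice.
\end{lemma}

\begin{proof}
Let $N=N_k(f,t)$.

\smallskip
{\em Openness.} We check that $N_m(q)\subset N$ for $q=(g,s)\in N$ and large $m$. In case A, $q$ is of type A and has level $t$. In case B we have $s<t+1$, so integers $\le s$ are $\le t$. Moreover, the levels in $N_m(q)$ equal $s$ if $s\notin\IN$, and are at most $t+\frac1m$ if $s\in\IN$. In case C, either $s>t$, so that $q$ is of type A and $s\ge t+\frac1m$; or $s=t$, so that $g(n)\ne t$ for $n\ge k$ and $q$ is of type C. In case D, either $q$ is of type A; or $s=\infty$, and then every $(g',s')\in N_m(q)$ has $g'(n)\le n<s'$ for $n<m$. In all cases the inclusion follows.

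\smallskip
{\em Closedness.} The conditions defining $N$ describe a closed subset of $Q\times\Lambda$. The inclusion $Y\to Q\times\Lambda$ is continuous at all points not of type B, and its first coordinate is continuous everywhere. So it suffices to consider a point $q=(g,i)\in\overline N$ of type B. Fix $n>\max\{k,i\}$ with $g(n)=i$. For every large $m$ there is $(g',s')\in N$ with $g'(n)=i\ne n$ and $s'\le i+\frac1m$.

In case D this gives $i\le s'\le i+\frac1m$, which is impossible for $s'\in\IN+\frac12$. In the other cases it gives $i\le t$. In cases A and C we also have $t\le s'$ for all large $m$, and so $t=i$. This is impossible in case A. In case C it yields $s'\ge t+\frac1n$, which is impossible for $m>n$. In case B the inequality $i\le t$ shows that $q\in N$.

\smallskip
{\em Continuity.} Let $p=(f,t)$ and $p'=(f',t')$ with $t'\le t$. We claim that $N_k(p)N_k(p')\subset N_k(pp')$ for large $k$. If $t'<t$, then $pp'$ has the type of $p$. Every $(g',s')\in N_k(p')$ has $s'<\min\{t,k\}$, and $g'(n)\le t'$ or $g'(n)=n$ for $n\ge k$. So multiplication by $(g',s')$ preserves the conditions attached to that type and to the level $t$. If $t'=t$, use that the conditions of each type are preserved by maxima. When the types are B and C, the product is of type B, and the conditions in (C) imply those in (B).

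\smallskip
Finally, $N_k(f,t)$ depends only on $k$, $f\rs k$, $t$ and the type. So $Y$ has a countable clopen base. This base separates points, since the levels in $N_k(f,t)$ do not exceed $t+\frac1k$. Hence $Y$ is separable and metrizable.
\end{proof}

\begin{lemma}
The subsemilattice $X$ is $c$-complete and not closed in $Y$.
\end{lemma}

\begin{proof}
If $g(k)=k$ and $g$ vanishes elsewhere, then $(g,0)\in X\cap N_k(e)$. So $e\in\overline X$.

Let $C\subset X$ be a chain. Its coordinatewise infimum $(f,t)$ is its supremum in $Y$. If $t=0$, then $C$ contains a point of level $0$, which has only finitely many points above it. So $(f,t)\in C$ in this case, and $(f,t)\in X$ in all cases.

We show that $N_k(f,t)$ meets $\dn C$. If $t=\infty$, it contains any $(g,\infty)\in C$ with $g\rs k=f\rs k$. Let $t<\infty$. All large $(g,s)\in C$ have $s=t$ in case A, and $s\le t+\frac1k$ in cases B and C. For such points $g(n)>t$ only finitely often. Going further up in $C$, we get $g\rs k=f\rs k$ and $g(n)\le t$ for all $n\ge k$. Then $N_k(f,t)\cap\dn C$ contains $(g,t)$ in case A, and $(g,t+\frac1k)$ in cases B and C.

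Now let $C$ lie in a closed upper subset $F$ of $X$. Then $E=F\cup\{e\}$ is a closed upper subset of $Y$. Let $(f,s)$ be the coordinatewise supremum of $C$ in $Q\times\Lambda$, and let $t=\max\{s,\limsup f\}$. Then $\inf C=(f,t)\ne e$, and we have to show that $(f,t)\in E$.

For $m,j\in\w$ let $f_{m,j}$ be the function that equals $f$ below $m$ and $\min\{f,j\}$ elsewhere. As $E$ is an upper set, $(f_{m,0},s')\in E$ whenever $s'$ is the level of a point of $C$. In particular $(f_{m,0},0)\in E$. If $j\in\IN$ and $j\le\limsup f$, then $(f_{m,j},j)$ is of type B. Its $k$-th neighborhood contains the point $(g,0)$, where $g$ equals $f_{m,j}$ below $k$ and vanishes elsewhere. Since $(g,0)\ge(f_{k,0},0)$ and $E$ is closed, $(f_{m,j},j)\in E$. There remain three cases.
\begin{itemize}
\item If $s<t<\infty$, then $(f,t)=(f_{m,t},t)\in E$ for large $m$.
\item If $s=t<\infty$, then $t$ is the level of a point of $C$, because every non-empty bounded subset of $\Lambda\setminus\{\infty\}$ has a maximum. So $(f_{k,0},t)\in E\cap N_k(f,t)$.
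\item If $t=\infty$, then $(f_{k,0},k+\frac12)\in E\cap N_k(f,t)$. Indeed, this point is above some $(f_{k,0},s')\in E$ if $s=\infty$, and above $(f_{k,k+1},k+1)\in E$ if $\limsup f=\infty$.
\end{itemize}
In each case $(f,t)\in\overline E=E$.
\end{proof}

\section{Some Comments and Open Problems}\label{s:last}

Theorem~\ref{t:sharp} gives negative answers to Problem 10.2 of \cite{BB}, including its version for regular spaces, and to Problem 10.3. By Theorem~\ref{t:BB}(b), the zero-dimensional semilattice $(T_{\w_1},\sigma)$ is not well-separated, which solves Problems 6.2 and 6.3. By Theorem~\ref{main}(2), the $c$-complete semilattice $X$ of Section~\ref{s:metr} is not $s$-complete, which answers Problem 10.5. The next three examples give negative answers to Problems 10.1, 10.6 and 10.4, in this order.

\begin{example}
There is a countable, locally compact, metrizable topological semilattice that is absolutely $H$-closed but not $c$-complete.
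\end{example}

\begin{proof}
Let $X=(\w+1)^2$ with $(k,n)(k',n')=(\min\{k,k'\},\max\{n,n'\})$. Refine the compact product topology by declaring the closed ideal $I=\{(k,n):k\le n\}$ open. Then $X$ is the topological sum of $I$ and $X\setminus I$, so it is locally compact and metrizable. Only the point $c=(\w,\w)$ gets new neighborhoods. A product equals $c$ only if one factor does, and $I$ is an ideal. So the operation remains continuous. The chain $\{\w\}\times\w$ is a closed upper set that does not contain its infimum $c$.

Let $h:X\to Y$ be a continuous homomorphism to a Hausdorff topological semigroup, and let $p$ be an ultrafilter on $X$ with $h(p)\to y$. If $p$ converges in the product topology to a point other than $c$, then it converges in $X$, and $y\in h(X)$. Otherwise $(k,0)p\to(k,\w)$ in $X$ for each $k<\w$, so $h(k,0)y=h(k,\w)$. Letting $k\to\w$ and using that $(\w,0)$ is the unit of $X$, we get $y=h(c)$.
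\end{proof}

\begin{example}
There is a second-countable absolutely $H$-closed topological semilattice containing a chain with no lower bound.
\end{example}

\begin{proof}
Let $X$ be the set of all functions $f:\w\setminus d(f)\to\w$, where $d(f)\in\w$. The product is the pointwise maximum on the common domain. The zero functions $z_n$ with $d(z_n)=n$ form a chain with no lower bound.

For $k>d(f)$ let $N_k(f)$ consist of all $g$ such that $d(g)\le d(f)$, $g=f$ on $[d(f),k)$, and $g(d(f)-1)\ge k$ if $d(g)<d(f)$. Then $N_k(g)\subset N_k(f)$ for $g\in N_k(f)$, and $N_k(f)N_k(f')\subset N_k(ff')$. So these countably many sets form a base of a semilattice topology. It is Hausdorff: if $d(f')<d(f)$, then $N_k(f)$ and $N_k(f')$ are disjoint as soon as $k>f'(d(f)-1)$, and the case $d(f')=d(f)$ is clear. The set $\w^\w=\{f:d(f)=0\}$ is dense.

Let $h:X\to Y$ be as in the preceding proof, and let $y\in\overline{h(X)}$. Choose an ultrafilter $p$ on $\w^\w$ with $h(p)\to y$. It converges in $(\w+1)^\w$ to some $\phi$. If $\phi^{-1}(\w)$ is finite, take the least $n$ such that $\phi$ is finite on $\w\setminus n$. Then $p$ converges in $X$ to $\phi\rs(\w\setminus n)$, and $y\in h(X)$.

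Otherwise we claim that $y=h(z_0)$. It suffices to show that every open $U\ni y$ meets every set $h(N_k(z_0))$. Choose $n>k$ with $\phi(n-1)=\w$. Let $v_m\in\w^\w$ equal $m$ at $n-1$ and vanish elsewhere. Then $\{g:gv_m=g\}\in p$, so $yh(v_m)=y$. As $v_m\to z_n$, we get $yh(z_n)=y$. Hence $h(gz_n)\in U$ for some $g\in\w^\w$. The point $gz_n=g\rs(\w\setminus n)$ lies in the closure of $N_k(z_0)$, so $U$ meets $h(N_k(z_0))$.
\end{proof}

\begin{example}
There is an $m$-complete Hausdorff topological semilattice that is not $s$-complete.
\end{example}

\begin{proof}
Let $S$ be the family of non-empty finite sets of even countable ordinals, and let $X$ be the disjoint union of $S$ and $\w_1+1$. Define $\pi:X\to\w_1+1$ by $\pi(F)=\max F$ for $F\in S$ and $\pi(\beta)=\beta$. Put $xx'=x\cup x'$ if $x,x'\in S$, and $xx'=\max\{\pi(x),\pi(x')\}$ otherwise.

The points of $S$ are isolated. The basic neighborhoods of $\beta<\w_1$ are the sets $\pi^{-1}(U)\setminus\{F\in S:|F|\le k\}$, where $U\ni\beta$ is open in $\w_1$ and $k\in\w$. A basic neighborhood of $\w_1$ consists of $\w_1$ and a tail of the odd countable ordinals, which are isolated. The map $\pi$ is a continuous homomorphism to $(\w_1+1,\max)$. It is bounded below $\w_1$ near every point other than $\w_1$, and the sets $X\setminus\{F\in S:|F|\le k\}$ are ideals. It follows that $X$ is a Hausdorff topological semilattice.

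Every chain $C\subset X$ has a largest element. If $C$ has no least element, then $\inf C$ is the ordinal $\beta=\sup\pi(C)$. If $\beta<\w_1$, then $\beta\in\overline C$. If $\beta=\w_1$, then $C$ contains a countable ordinal, so every maximal chain $M\supset C$ contains all later ordinals, and $\beta\in\overline{M\cap\up C}$. Thus $X$ is $m$-complete. But $\inf S=\w_1$ is not in the closure of $\up S=S$.
\end{proof}

Thus $c$-completeness is neither sufficient nor necessary for absolute $H$-closedness. We have not found an intrinsic characterization of the latter property. We also leave open the following questions, suggested by cases (3) and (4) of Theorem~\ref{main}.

\begin{problem}
Is every $m$-complete subsemilattice of a regular Hausdorff topological semilattice closed?
\end{problem}

\begin{problem}
Is every countable, or every locally compact, $c$-complete Hausdorff topological semilattice absolutely $H$-closed?
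\end{problem}

\end{document}
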